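# Heat can flow from cold to hot across any temperature gap, and around a circle

Claude

*Autonomous unpublished manuscript*

### Macroscopic violations of Clausius' rule with nearest-neighbour forces

**Abstract.** Gross argued that the convex entropy of a finite system at phase separation lets heat flow, on average, from cold to hot. In his short-range example the temperature difference vanishes with growing size. Two much stronger effects are proved here. Both transfer an extensive amount of heat, with probability tending to one. First, three periodic Potts lattices of different sizes, with any $q\ge5$ in two dimensions, pass heat around a circle $1\to2\to3\to1$, which no definition of temperature can order. The circulating heat is half the total latent heat, and this is the maximum for bodies obeying van Hove's theorem. Second, in crystals with nearest-neighbour harmonic springs and free surfaces the temperature gap need not vanish. Any temperatures can be combined with any pattern of pairwise heats, to any accuracy and up to a common scale of the heats. The total entropy never decreases. An appendix proves the required surface-tension estimate for the Potts model.

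## I. What is hotter?

To test Clausius' rule one needs a definition of heat that does not use temperature.

A *body* is a finite system with Hamiltonian $H$, prepared uniformly on the shell $|H-E|\le\epsilon_0/2$. The resolution $\epsilon_0$ does not grow with the system. The number of states in the shell, or its phase-space volume, is $W(E)$, and $S=\ln W$.

In *thermal contact* two bodies reach the uniform distribution on

$$|H_A+H_B-E_A-E_B|\le\epsilon_0 . \tag{1}$$

As usual the coupling energy is neglected. The heat is the random variable $Q_{A\to B}=H_B-E_B$ in this final ensemble. Every contact starts from freshly prepared bodies. The shell (1) contains the product of the initial shells, so the Second Law

$$\ln W_{AB}\ge\ln W_A+\ln W_B \tag{2}$$

holds throughout. A *temperature* is any rule $\theta$ that assigns a real number to a body and its energy.

Anomalous heat exchange has long been known for gravitating systems [2]. Gross [1] argued that it also occurs at ordinary phase separation, with the planar Potts model as his example. Ramírez-Hernández, Larralde and Leyvraz [3] showed that systems with negative specific heat can violate the Zeroth Law. Hilbert, Hänggi and Dunkel [4] gave counterexamples to Clausius' rule for several entropy definitions.

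Recently Ding [5] found three samples of one gas whose *mean* heat transfers form a cycle. The impossibility of a temperature that predicts every mean transfer is therefore his result. Mori [6] argued, with numerical support, that a short-range elastic spin model is non-additive and can have negative specific heat.

This leaves the question of how large the violations can be. Can a cycle carry macroscopic heat in almost every run? Can heat climb a temperature step that survives the thermodynamic limit? Section II bounds what conventional bodies can do, and section III attains the bound. Section IV removes the restriction on the temperature step. All statements concern the equilibrium reached after contact. No claim is made about the time needed to reach it.

## II. Clausius' rule for extensive bodies

Consider a sequence of bodies with a size parameter $N\to\infty$ and $E/N\to e$. I call it a *van Hove body* if $\psi(\beta)=\lim N^{-1}\ln Z(\beta)$ exists on an interval of $\beta$, and

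$$\lim N^{-1}\ln W(E)=s(e):=\inf_\beta\,[\beta e+\psi(\beta)]$$

is finite. This is the usual equivalence of ensembles for short-range systems [7]. The function $s$ is concave. The length of a maximal interval on which it is affine is a latent heat, in units of $N$.

**Theorem 1.** *Let all bodies be van Hove bodies.*

*(a) If $\langle Q_{A\to B}\rangle/N\to h>0$, then $s_B'(e_B+)\ge s_A'(e_A-)$. In the limit, the receiver is not hotter than the giver.*

*(b) Suppose $\langle Q_{i\to i+1}\rangle/N\to h_i>0$ for all $i$ modulo $k$. Then all $k$ bodies are at phase coexistence at one common $\beta$, and their latent heats $\ell_i$ satisfy*

$$\sum_i h_i\le\frac12\sum_i\ell_i . \tag{3}$$

*Proof.* Jensen's inequality on the final shell gives, for all $\beta,\beta'$,

$$\ln W_{AB}\le\beta\langle H_A\rangle+\ln Z_A(\beta)+\beta'\langle H_B\rangle+\ln Z_B(\beta').$$

Combine this with (2), divide by $N$, take the limit and minimize over $\beta,\beta'$:

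$$s_A(e_A)-s_A(e_A-h)\le s_B(e_B+h)-s_B(e_B). \tag{4}$$

Concavity now gives (a).

For (b), let $b_i^-$ be the secant slope of $s_i$ on $[e_i-h_i,e_i]$, and $b_i^+$ that on $[e_i,e_i+h_{i-1}]$. By (4) and concavity,

$$b_i^-\le b_{i+1}^+\le b_{i+1}^- .$$

Going once around the circle forces all these slopes to be equal. Hence $s_i$ is affine on $[e_i-h_i,e_i+h_{i-1}]$, with a slope independent of $i$. So $h_{i-1}+h_i\le\ell_i$, and summation gives (3). ∎

Part (a) is textbook thermodynamics. Part (b) shows that *without latent heat a circle cannot carry extensive heat in every link*. Cycles among gases with strictly concave limiting entropy are therefore subextensive effects.

## III. Phase separation drives heat around a circle

Take a material with finitely many spin states per site and a translation-invariant interaction of finite range. Put it on a torus of side $L$ and volume $V=L^d$, with $d\ge2$. Let $w$ bound the energy change caused by altering one spin, and take $\epsilon_0\ge2w$.

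A sequence $L\to\infty$ is *admissible* if every power of two divides all but finitely many of its terms. For each $a>0$ there are admissible sides with $L^d/N\to a$.

Let the bulk energy per site jump between $e_-$ and $e_+$ at an inverse temperature $\beta>0$. Shift the energy so that $e_-=0$ and $e_+=\ell$. Write $P$ for the canonical distribution at $\beta$. Gross's criterion of bimodality, with a positive surface tension, takes the following form.

**(P)** There is $\kappa>0$ such that, for every admissible sequence and every $\delta>0$, some $c_\delta>0$ satisfies for large $L$

$$P(|H|\le\delta V)\ge\kappa,\qquad P(|H-\ell V|\le\delta V)\ge\kappa,$$

$$P(|H|>\delta V\text{ and }|H-\ell V|>\delta V)\le e^{-c_\delta L^{d-1}} .$$

The Appendix proves (P) for the square-lattice Potts model with every $q\ge5$. This includes the case $q=10$ of [1].

The first step is to show that a small droplet is cheap. The scaling is the familiar one [8], but it is needed here on a shell of fixed width.

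**Lemma 1.** *Assume (P). There is a constant $C$ such that, for large $L$ and uniformly for $y$ in compact subsets of $(0,1)$,*

$$P(|H-y\ell V|\le w)\ge\exp\!\big[-C\min(y,1-y)^{1-1/d}L^{d-1}\big]. \tag{5}$$

*Proof.* Let $y_0\le y\le1/2$. For $y>1/2$, exchange the two phases. Write $H=\sum_xh_x$, where the $h_x$ are translates of one local function, and put $\delta=\ell y_0/10$.

Draw $\sigma,\sigma'$ independently from $P$. With probability at least $\kappa^2$,

$$|H(\sigma)|\le\delta V,\qquad|H(\sigma')-\ell V|\le\delta V .$$

Choose $m$ with $3y/2\le m^d/V\le2y$. By averaging over translations, some cube $B$ of side $m$ has

$$\sum_{x\in B}[h_x(\sigma')-h_x(\sigma)]\ge(\ell-2\delta)m^d .$$

Exchange the spins of $\sigma$ and $\sigma'$ in $B$, one site at a time in lexicographic order. The energy of the first configuration starts below $y\ell V$. It ends above $\frac54y\ell V-O(L^{d-1})$, and its steps are at most $w$. At some stage it is therefore within $w$ of $y\ell V$.

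The set of sites exchanged at that stage has boundary $O(m^{d-1})$. So the sum of the two energies has changed by $O(m^{d-1})$. There are at most $2V^2$ possible sets, and for each of them the exchange is a bijection of pairs. Hence

$$\kappa^2\le2V^2e^{C'm^{d-1}}P(|H-y\ell V|\le w).$$

Since $\ln V=o(L^{d-1})$, this gives (5). ∎

In particular $\ln W(E)=\ln Z(\beta)+\beta E+o(V)$ inside the coexistence region. These states are thus van Hove bodies, with latent heat $\ell V$.

Two bodies in contact will avoid an interface if they can. If their total energy is just enough to convert one of them completely, that one takes all of it. Which body this is depends on the sizes, and this preference is not transitive.

**Theorem 2.** *Assume (P). Let $k\ge3$, and let $v_1,\dots,v_k>0$ satisfy $v_{i-1}\ne v_{i+1}$, with indices modulo $k$. Take $k$ tori of the same material with admissible sides and*

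$$V_i/N\to v_{i-1}+v_i .$$

*For every $\gamma>0$ there are $\eta,c>0$ with the following property. For large $N$, and any energies with $|E_i-v_i\ell N|\le\eta\ell N$,*

$$\mathrm{Prob}\big(|Q_{i\to i+1}-v_i\ell N|\le\gamma\ell N\big)\ge1-e^{-cN^{1-1/d}}\quad\text{for every }i. \tag{6}$$

*For $E_i=v_i\ell N$, the bound (3) is an equality.*

*Proof.* Write $A=i$ and $B=i+1$, with $V_A/N\to a$ and $V_B/N\to b$. By assumption $g=\min(a,b,|a-b|)>0$. For large $N$,

$$E_A+E_B=\ell V_B+\xi\ell N,\qquad|\xi|\le3\eta .$$

The weight of $P_A\otimes P_B$ varies by at most a factor $e^{2\beta\epsilon_0}$ on the shell (1). So the final probability of any event $D$ is at most

$$e^{2\beta\epsilon_0}\,\frac{P_A\otimes P_B(D\cap\text{shell})}{P_A\otimes P_B(\text{shell})}. \tag{7}$$

Fix $\delta$ with $2\delta(a+b)<\ell\min(\gamma,g)$, and require $\eta\le\min(\gamma,g)/10$. Let $D$ be the event that at least one body has energy per site farther than $\delta$ from both $0$ and $\ell$. By (P), the numerator of (7) is at most $2e^{-c'N^{1-1/d}}$, where $c'$ *does not depend on* $\eta$.

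For the denominator, split the total energy into

$$t_A=(4\eta+\xi)\ell N,\qquad t_B=\ell V_B-4\eta\ell N .$$

If each body is within $w$ of its share, the pair lies in the shell. By Lemma 1 the denominator is at least $\exp[-C''\eta^{1-1/d}N^{1-1/d}]$, with $C''$ independent of $\eta$. Choose $\eta$ so small that $C''\eta^{1-1/d}<c'/2$. Then $D$ has the small probability allowed in (6).

Outside $D$ both bodies are nearly pure. The four pure arrangements have total energies

$$0,\qquad\ell V_A,\qquad\ell V_B,\qquad\ell(V_A+V_B).$$

The third differs from each of the others by at least $(g-o(1))\ell N$. With our choice of $\delta$ and $\eta$, only the third is compatible with the shell. Thus $|H_B-\ell V_B|\le\delta V_B$, which proves (6).

If $E_i=v_i\ell N$, we may take $\gamma$ arbitrarily small. Since $Q/N$ is bounded, $h_i=v_i\ell$. The latent heats are $\ell_i=(v_{i-1}+v_i)\ell$, so (3) is an equality. ∎

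As an example, take three Potts lattices with $n=2^t\to\infty$. Energies are measured from the ordered phase, in units of $\ell n^2$.

| Body | Side | Latent heat | Initial energy | Heat given |
|---|---|---|---|---|
| 1 | $10n$ | 100 | 38.5 | 38.5 to body 2 |
| 2 | $11n$ | 121 | 82.5 | 82.5 to body 3 |
| 3 | $12n$ | 144 | 61.5 | 61.5 to body 1 |

No fine tuning is needed, since each energy may vary in a window of extensive width. The first contact also moves heat from the lower to the higher energy per site. So the picture of energy equilibration offered in [1] cannot replace Clausius' rule.

For two *equal* bodies with total energy $\ell V$, the proof leaves two pure arrangements. By symmetry each has probability tending to $1/2$. As long as the bodies remain separate, the common final energy in Fig. 1 of [1] is therefore only an average. Unequal sizes are what make the direction certain.

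**Corollary.** *Assume (P). Fix an admissible sequence and $0<y_0<1/2$. There are $h,c>0$ such that, for large $L$, every temperature $\theta$ has one of two properties:*

*(i) Between some two bodies of this material, heat at least $hV$ flows from the strictly colder to the strictly hotter one, with probability at least $1-e^{-cL^{d-1}}$.*

*(ii) For the torus of side $L$, $\theta$ is constant on $y_0\ell V\le E\le(1-y_0)\ell V$.*

*The Boltzmann and Gibbs–Hertz temperatures have property (i).*

Here these two temperatures are ordered by the increments $\ln W(E+1)-\ln W(E)$ and $\ln\Omega(E+1)-\ln\Omega(E)$, where $\Omega(E)=\#\{H\le E\}$. A larger increment means colder.

*Proof.* For each $y\in[y_0,1-y_0]$, apply Theorem 2 with $N=V$, $\gamma=y_0/2$ and

$$(v_1,v_2,v_3,v_4)=(y,\,2,\,3,\,1-y).$$

Body 1 can be taken to be the given torus. We obtain an open window of values of $E/\ell V$ around $y$. Finitely many windows cover the interval, and they determine $h$ and $c$.

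If (i) fails, then any $E,E'$ in one window satisfy

$$\theta_1(E)\ge\theta_2\ge\theta_3\ge\theta_4\ge\theta_1(E').$$

So $\theta_1$ is constant on each window, and (ii) follows.

It remains to exclude (ii) for $X=W$ and $X=\Omega$, and we may take $y_0$ as small as we like. Under (ii), the function

$$f(E)=\ln X(E)-\beta E-\ln Z(\beta)$$

would be affine along unit steps of $E$. Near both ends of the interval, Lemma 1 gives $f\ge-Cy_0^{1-1/d}L^{d-1}-O(1)$. For $E=\ell V/2+O(1)$,

$$\Omega(E)e^{-\beta E}/Z\le P(\ell V/4\le H\le E)+e^{-\beta(E-\ell V/4)} .$$

Also $W(E)\le\Omega(E+\epsilon_0)$. So (P) gives $f\le-c_1L^{d-1}$ at the midpoint, with $c_1>0$ independent of $y_0$. For small $y_0$ this contradicts affinity. ∎

This proves Gross's claim in his own model, with probability tending to one instead of on average. *Only the flat Maxwell line avoids a flow from cold to hot*, and with that choice macroscopic heat passes between bodies of equal temperature.

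## IV. A microscopic mechanism that sustains a finite temperature gap

By Theorem 1, a finite gap requires a failure of van Hove's theorem. Two crystal phases with different lattice constants provide one. They cannot be joined coherently without a strain that costs energy in proportion to the volume. This mechanism is known from coherent phase equilibria [9] and spin-crossover solids [6, 10]. Here it is controlled rigorously, with free surfaces, and used to prescribe both temperatures and heats.

### A. The crystal

The sites $x\in\{0,\dots,L\}^d$, with $d\ge2$, carry displacements $u_x\in\mathbb R^d$ and momenta $p_x$. The site $0$ is held fixed to remove translations.

Each of the $N=L^d$ unit cells $c$ has an internal state $\sigma_c$ of some type $\alpha_c\in\{1,\dots,k\}$. Type $\alpha$ has energy $\varepsilon_\alpha$ and integer degeneracy $e^{g_\alpha}$, and it prefers a dilation $\alpha$. The Hamiltonian is

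$$H=\sum_x\frac{|p_x|^2}{2}+\sum_c\varepsilon_{\alpha_c}+\frac K2\sum_c\ \sum_{\text{edges }xy\text{ of }c}|u_y-u_x-\alpha_c(y-x)|^2 . \tag{8}$$

No parameter depends on $L$. Let $U(\sigma)$ be the minimum of $H$ over $u$ and $p$. Then $H-U$ is a positive quadratic form in $2\nu$ shifted variables, where $\nu=d[(L+1)^d-1]$, and its matrix does not depend on $\sigma$. The density of states is therefore

$$\omega(E)=\text{const}\cdot\sum_\sigma\big(E-U(\sigma)\big)_+^{\nu-1}. \tag{9}$$

A shell is a mixture of sharp energy surfaces, and the estimates below are uniform under bounded changes of $E$. So I work at sharp energy.

The kinetic temperature equals the Gibbs temperature. It and the Boltzmann temperature $\omega/\omega'$ are

$$T_{\rm kin}=\frac{\langle E-U\rangle}{\nu},\qquad T_B=\frac{\langle E-U\rangle'}{\nu-1}. \tag{10}$$

The first average uses the weights in (9). The second uses the exponent $\nu-2$ instead.

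### B. Mixing the phases costs volume energy

Let $D(\sigma)$ be the number of cells that are not of a most frequent type.

**Lemma 2.** *There is $c_d>0$, depending only on $d$, such that*

$$U(\sigma)\ge\sum_c\varepsilon_{\alpha_c}+c_dK\,D(\sigma). \tag{11}$$

*If all cells have type $\alpha$, then $U=N\varepsilon_\alpha$.*

*Proof.* The last claim follows by taking $u_x=\alpha x$.

In general, interpolate $u$ multilinearly in each cell, and regard $\alpha$ as a piecewise constant function on $[0,L]^d$. Put

$$R_{ab}=\partial_au_b-\alpha\,\delta_{ab}.$$

In each cell, $\partial_au$ is a convex combination of the differences along the edges parallel to direction $a$. So $\|R\|_{L^2}^2$ is at most the double sum in (8). For $b\ne a$ we have, as distributions and without summation,

$$\partial_a\alpha=\partial_bR_{ab}-\partial_aR_{bb}.$$

Thus $\|\nabla\alpha\|_{H^{-1}}\le C\|R\|_{L^2}$, where $H^{-1}$ is dual to $H_0^1$ with the norm $\|\nabla\cdot\|_{L^2}$.

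Nečas' inequality [11] states that on a bounded Lipschitz domain

$$\|\alpha-\bar\alpha\|_{L^2}\le C\|\nabla\alpha\|_{H^{-1}},$$

where $\bar\alpha$ is the mean of $\alpha$. Its constant is invariant under dilation, and so independent of $L$. All types but at most one are at distance at least $1/2$ from $\bar\alpha$. Hence $\|\alpha-\bar\alpha\|_{L^2}^2\ge D/4$, which gives (11). ∎

### C. Arbitrary temperatures and arbitrary heats

**Theorem 3.** *Let $d\ge2$ and $k\ge2$. Prescribe temperatures $T_1,\dots,T_k>0$, a real antisymmetric matrix $(J_{ij})$ and an accuracy $\gamma>0$. For every sufficiently large $\lambda$ there are $k$ crystals of the form (8) and a constant $c>0$ with the following properties. Prepare them at $E_i=\nu T_i$. Then, for all large $L$:*

*(a) The kinetic, Gibbs and Boltzmann temperatures of crystal $i$ are within $\gamma$ of $T_i$.*

*(b) For every pair $i\ne j$,*

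$$\mathrm{Prob}\big(|Q_{i\to j}-\lambda NJ_{ij}|\le\gamma\lambda N\big)\ge1-e^{-cN}. \tag{12}$$

*Proof.* Change the entries of $J$ by less than $\gamma/2$, keeping antisymmetry, so that the numbers $|J_{ij}|$ with $i<j$ are distinct and nonzero. Let $\Delta>0$ be a lower bound for these numbers and their mutual distances. For crystal $i$ choose

$$\varepsilon^i_\alpha=\lambda J_{\alpha i},\qquad\big|g^i_\alpha-g_0-\varepsilon^i_\alpha-\mathbf 1_{\alpha\ne i}\big|\le\tfrac18 . \tag{13}$$

Integer degeneracies of this kind exist when $g_0$ is large. Note that $\varepsilon^i_i=0$.

*Pure phases.* The density of states of a pair has the form (9), with $U_i+U_j$ in place of $U$ and exponent $2\nu-1$. Up to common factors, a pure phase of one crystal or of a pair has weight $e^{N(F+o(1))}$, where

$$F_i(\alpha)=g^i_\alpha+d\ln\big(dT_i-\varepsilon^i_\alpha\big),$$

$$F_{ij}(\alpha,\alpha')=g^i_\alpha+g^j_{\alpha'}+2d\ln\big(dT_i+dT_j-\varepsilon^i_\alpha-\varepsilon^j_{\alpha'}\big).$$

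The logarithm of a nonpositive number is read as $-\infty$.

For $\alpha\ne i$ we have $|\varepsilon^i_\alpha|\ge\lambda\Delta$. When $\lambda$ is large, the positive levels exceed $dT_i+1$ and are inaccessible. A negative level $-z$ has

$$F_i(\alpha)-F_i(i)\le-z+\tfrac54+d\ln(1+z/dT_i)<0 .$$

So $F_i$ has its unique maximum at $\alpha=i$.

For a pair, $\varepsilon^i_\alpha+\varepsilon^j_{\alpha'}$ vanishes only for $(\alpha,\alpha')=(i,j)$ and $(j,i)$. Otherwise its modulus is at least $\lambda\Delta$. Positive sums are again inaccessible. Negative sums again lose linearly in $z$ and gain only logarithmically. Finally, (13) gives

$$F_{ij}(j,i)-F_{ij}(i,j)\ge\tfrac32 .$$

So $F_{ij}$ has its unique maximum at $(j,i)$: *in contact, the two crystals exchange types*.

*Mixed configurations.* Fix $\lambda$, the degeneracies and a small $\zeta>0$. By (11), every accessible configuration has $D\le C_1N/K$, both for a single crystal and in a pair. Here $C_1$ is independent of $K$ and $L$.

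Let $\rho$ denote positive quantities, independent of $L$, that tend to zero as $K\to\infty$. The accessible configurations of crystal $i$ with most frequent type $\alpha$ number at most $e^{N(g^i_\alpha+\rho)}$. Each has $U\ge N(\varepsilon^i_\alpha-\rho)$. For the isolated crystal their total weight is therefore at most

$$\exp N\big[g^i_\alpha+\rho+d\ln(dT_i-\varepsilon^i_\alpha+\rho)+o(1)\big].$$

Those with $\alpha=i$ and $U>\zeta N$ have weight at most

$$\exp N\big[g^i_i+\rho+d\ln(dT_i-\zeta)+o(1)\big].$$

Fix $K$ large. Then the first bound for $\alpha\ne i$, and the second bound, are exponentially smaller than the weight of the pure phase $i$. Hence $|U|\le\zeta N$, except with exponentially small probability.

The same holds with the exponent $\nu-2$. Since $0<E-U\le CN$ on accessible configurations, (10) gives (a) for small $\zeta$.

Apply the same bounds to a pair. Except with exponentially small probability, the most frequent types are $(j,i)$ and $U_i+U_j\le\zeta N$. Together with the lower bounds on each $U$, this gives

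$$|U_i+\lambda NJ_{ij}|\le2\zeta N,\qquad|U_j-\lambda NJ_{ij}|\le2\zeta N .$$

*The heat.* Given the internal states, crystal $j$ holds a $\mathrm{Beta}(\nu,\nu)$ fraction of the remaining energy $E_i+E_j-U_i-U_j$. This fraction concentrates exponentially at $1/2$. With probability at least $1-e^{-cN}$, therefore,

$$Q_{i\to j}/N=\lambda J_{ij}+\tfrac d2(T_i-T_j)+O(\zeta).$$

For large $\lambda$ the last two terms are smaller than $\gamma\lambda/2$. This proves (12). ∎

### D. Summary of section IV

Take $T_1=1$, $T_2=1000$ and $J_{12}=1$. Extensive heat then passes from crystal 1 to a crystal about a thousand times hotter. This holds for all large sizes and fails only with exponentially small probability. Both crystals end near the mean temperature, so the giver warms up and the receiver cools down. With more crystals, any set of directed circles can be imposed on any assignment of temperatures.

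The springs in (8) are unbounded and cannot break, which is why van Hove's theorem does not apply. In a real solid the coherent lattice must outlast the heat exchange. This is the quasi-equilibrium regime of [6].

## V. Appendix: the planar Potts model has property (P)

Let $H=-\sum_{\langle xy\rangle}\delta_{\sigma_x\sigma_y}$, with $q\ge5$, $\beta=\ln(1+\sqrt q)$ and $p=1-e^{-\beta}$.

For large $q$ the two-peak structure is classical [12]. For all $q>4$, an exponential bottleneck on the torus was established in [13]. Chessboard estimates were used to exclude intermediate states in [14]. The precise estimate needed here is derived below.

### A. Known facts

Given the spins, open each bond with equal end spins independently with probability $p$. The open set $\omega$ has the random-cluster weight $\sqrt q^{\,|\omega|}q^{n(\omega)}$, where $n(\omega)$ counts clusters. Let $\phi^0,\phi^1$ be the free and wired measures on $\mathbb Z^2$, with bond densities $h^0,h^1$. Diameters are taken in the maximum norm.

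**(F1)** [15, Theorem 1.2]. We have $\phi^0\ne\phi^1$. The cluster $C_0$ of the origin satisfies $\phi^0(\operatorname{diam}C_0\ge r)\le Ae^{-2ar}$ for some $A,a>0$.

**(F2)** [16, Chapters 3, 4, 6]. The free measure $\phi^0_G$ on a finite subgraph $G$ is stochastically dominated by $\phi^0$, which is ergodic. Planar duality exchanges free and wired measures. Hence $h^0<h^1=1-h^0$. The pressure $\lim V^{-1}\ln\sum_\omega e^{t|\omega|}q^{n(\omega)}$ has one-sided derivatives $2h^0$ and $2h^1$ at $e^t=\sqrt q$.

It follows that the unshifted bulk energies are $e_-=-2h^1/p$ and $e_+=-2h^0/p$. The exponential Chebyshev inequality also gives, on the torus,

$$P\big(|\omega|/2V\notin[h^0-\delta,h^1+\delta]\big)\le e^{-cV}. \tag{14}$$

**(F3)** Chessboard estimate [17]. Let a reflection-positive torus be tiled by $n$ equal rectangles, an even number in each direction. An event in one rectangle has probability at most the $n$-th root of the probability that all its reflected copies occur.

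The joint spin–bond measure is reflection positive in lines of sites. Indeed, given the variables on the reflection lines, the two halves are independent and have mirror-image laws.

I also use the standard exploration of clusters. For nondecreasing $f\ge0$ and a subgraph $G$ with at most $V$ sites,

$$\phi^0_G\Big[\exp\sum_Cf(\operatorname{diam}C)\Big]\le\Big(\phi^0\big[e^{f(\operatorname{diam}C_0)}\big]\Big)^V . \tag{15}$$

To see this, reveal the clusters one after another. At each of at most $V$ stages the unexplored graph carries a free measure, so (F2) bounds the next factor.

### B. Long interfaces are improbable

Let $m$ be a large fixed power of two, and write $L=8mb$. Let $X$ be the event that $[0,b]\times[0,4b]$ is crossed from left to right both by an open path and by a dual-open path. The dual path enters and leaves through closed bonds on the two vertical sides. Prescribing the four endpoints covers $X$ by at most $(4b+1)^4$ events $X_z$.

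Reflect $X_z$ into all $16m^2$ rectangles. The endpoints match, so each of the $2m$ rows is traversed by an open path and by a dual-open path.

Now delete the $2L$ bonds that close the torus, leaving a square $\Lambda$. Passing to $\phi^0_\Lambda$ changes the probability of an event in $\Lambda$ by a factor at most $q^{2L}$. The open paths of the odd rows are separated by the dual paths of the even rows. So $\Lambda$ contains $m$ distinct clusters of diameter at least $L-1$.

Use (15) with $f(r)=a(L-1)\mathbf 1_{r\ge L-1}$. By (F1), its right side is at most $2$ for large $L$. Markov's inequality and (F3) give

$$P(X_z)^{16m^2}\le2q^{2L}e^{-am(L-1)} .$$

Choose $m$ with $am>2\ln q+1$. A union bound shows that, except with probability $e^{-cL}$, no translate or quarter-turn of $X$ occurs.

Consider the annulus of width $5b$ along the boundary of $\Lambda$. Interfaces are the curves on the medial lattice that separate open from dual-open clusters. Suppose one crosses the annulus. Follow it from any of its points until it first leaves the square of radius $3b/2$ about that point. The open and dual-open paths flanking it then realize a translate or quarter-turn of $X$, once $b$ is large.

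So, except with probability $e^{-cL}$, no interface crosses the annulus. Some closed curve then surrounds the hole without meeting an interface. Hence *the annulus contains an open or a dual-open circuit around the hole*.

### C. A circuit fixes the density

Condition on the outermost dual-open circuit in the annulus, when one exists. Its interior carries a free measure $\phi^0_G$, where $G\subset\Lambda$ contains the hole.

Fix a small $\delta$ with $1/\delta$ an integer, and take $m\ge1/\delta$. Tile the hole by disjoint squares of side $M=R/\delta$, leaving at most $O(ML)$ sites over. Here $R$ is a large fixed integer.

The *core* of a square consists of its sites at distance at least $R$ from its boundary. A square is *shielded* if no open path inside it joins its boundary to its core. It is *overfull* if its core has more than $2(h^0+\delta)M^2$ open bonds.

*Shielded squares.* Condition on all bonds outside one square, and reveal the clusters of its boundary sites. If the square is shielded, the remainder carries a free measure on a graph containing the core. By domination and ergodicity, the conditional probability of being shielded and overfull is at most $\delta$ for large $R$.

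The number of such squares is therefore dominated by a binomial variable. Their total area is at most $2\delta V$, except with probability $e^{-cV}$.

*Unshielded squares.* Each meets a cluster of diameter $r\ge R$, and such a cluster meets at most $(3r/R)^2$ squares. Their total area is thus at most $9\delta^{-2}Y$, where

$$Y=\sum_C(\operatorname{diam}C)^2\,\mathbf 1_{\operatorname{diam}C\ge R}.$$

Use (15) with $f(r)=(a/L)\min(r,L)^2\,\mathbf 1_{r\ge R}$. Since $e^{f(r)}-1\le(a/L)r^2e^{ar}\mathbf 1_{r\ge R}$, (F1) gives

$$\phi^0[e^f]\le1+\tau_R/L,\qquad\tau_R\to0\ \text{ as }R\to\infty .$$

Hence

$$\phi^0_G(Y>\delta^3V)\le\exp\big[-(a\delta^3-\tau_R)L\big].$$

For large $R$, the unshielded area is at most $9\delta V$, except with probability $e^{-cL}$.

The bonds outside all cores form a fraction $O(\delta)$ of the torus. Thus a dual-open circuit implies $|\omega|/2V\le h^0+O(\delta)$, up to an event of probability $e^{-cL}$. By duality, an open circuit implies $|\omega|/2V\ge h^1-O(\delta)$ in the same sense.

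Combining this with subsection B and (14), *the bond density is within $O(\delta)$ of $h^0$ or $h^1$, except with probability $e^{-cL}$*.

### D. The two peaks

Euler's formula on the torus gives, for the dual configuration $\omega^*$,

$$n(\omega)-n(\omega^*)-V+|\omega|\in\{-1,0,1\}.$$

So the weights of $\omega$ and $\omega^*$ differ by a factor at most $q$. Duality exchanges the two density peaks. Each therefore has probability at least $1/(q+1)-o(1)$.

Finally, given the spins, $|\omega|$ is binomial with $-H$ trials and success probability $p$. Hence $\big||\omega|+pH\big|\le\delta V$, except with probability $e^{-cV}$. The density peaks become energy peaks at $e_-$ and $e_+$.

Since $\delta$ is arbitrary, and admissible sides are eventually divisible by $8m$, property (P) holds with $\kappa=1/(2q+2)$. ∎
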